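# Entanglement Entropy in Massive Field Theories with Topological Defects: Monotonicity and the UV Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a topological line defect changes the entanglement entropy of an interval in a unitary massive field theory in 1+1 dimensions. Neither integrability nor the replica trick is used. We prove that the change is non-negative and decreases monotonically with the length of the interval, and we determine its UV limit. For a simple defect this limit is the logarithm of the quantum dimension, whether finite or infinite. For a composite defect it also contains the entropy of a state on the defect. Topological defects therefore do affect the entropy in the UV. The shift is exactly $\log\sqrt2$ for the elementary transmitting defect of the Ising model. For the Sinh-Gordon defect it is at least $\log\sqrt2$ at every coupling and grows without bound at weak coupling.

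## 1 Introduction

The entanglement entropy $S_A$ of an interval of length $r$ is well understood at the two ends of a massive renormalization group flow. It grows like $\frac c3\log r$ at short distances [2]. At long distances it saturates, with a correction that depends only on the particle spectrum [3, 4].

Jiang [1] asked what happens when the interval contains a purely transmissive, or topological, defect. Let $s_D(r)$ be the entropy with the defect minus the entropy without it. Using form factors of twist fields in integrable theories, he found

$$s_D(r)\simeq\frac1{16}\int_{-\infty}^{\infty}\big(1-\hat T(\theta)^2\big)\,e^{-2mr\cosh\theta}\,d\theta\qquad(mr\gg1),\tag{1.1}$$

where $\hat T$ is the Wick rotated transmission amplitude. He also concluded that the entropy is unaffected in the UV. His argument for this concerns the power of $r$ in a twist field correlator, and so it sees only the coefficient of $\log r$.

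More is known when the bulk is conformal. A topological defect then adds the logarithm of its quantum dimension to the entropy [5] (see also [6]), and entropic $g$-theorems hold for flows on a boundary or defect [7, 8]. These theorems need a conformal bulk, and the boundary entropy can increase under bulk flows [9]. Translation invariant defects in massive theories and their thermodynamic $g$-functions were studied recently in [10, 11]. To our knowledge, neither the monotonicity nor the UV value of $s_D$ has been established with a massive bulk.

We prove the following for every topological defect in a theory that satisfies the assumptions of section 2.1. Here $d$ is the quantum dimension of the defect, defined as the square root of a Jones index.

**Monotonicity.** For all $0<r<r'$,

$$s_D(r)\ge s_D(r')\ge0,\qquad s_D(\infty)=0 .\tag{1.2}$$

**Simple defects.** If the defect is simple, then

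$$s_D(0^+)=\log d\in[0,\infty].\tag{1.3}$$

**Composite defects.** If $d<\infty$, then

$$s_D(0^+)=-\mathrm{Tr}\,\varrho\log\varrho+\sum_a p_a\log d_a\ \le\ \log d .\tag{1.4}$$

In (1.4), $\varrho$ is the ground state density matrix of the operators localized on the defect, and $p_a$ is the probability of the simple constituent $a$, which has dimension $d_a$. The same statements hold for a topological interface between two different theories, if the average of the two bulk entropies is subtracted.

For finite $d$ we get $0\le s_D\le\log d$ at all scales. This proves that the coefficient of $\log r$ is unchanged, now also outside integrability. The finite part, however, does change. By Jones' theorem [12], its value for a simple defect lies in

$$\{\log(2\cos\tfrac\pi k):k=3,4,\dots\}\cup[\log2,\infty],$$

so it is at least $\log\sqrt2$ unless the defect is invertible. We show that the Sinh-Gordon defect of [1] is simple and not invertible.

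Several ingredients come from earlier work. The mutual information of two half-lines was recently used to prove the entropic $c$-theorem [13, 14], and our strong subadditivity step is of the same kind as in [14]. For conformal nets, Longo and Xu showed that relative entropies tend to the logarithm of an index when intervals touch [15, 16]. We also use the certainty relation of [16, 17] and the recovery theorem of [18].

Section 2 describes the defects. Section 3 defines $s_D$ and proves (1.2), and section 4 proves (1.3) and (1.4). Sections 5 and 6 treat the Sinh-Gordon and Ising models, and section 7 concludes.

## 2 Line defects in massive field theories

In this section we describe a defect through the operators on its two sides, in the spirit of [19], and check that the defects of [1] fit this description.

### 2.1 Bulk theory

Let $\Omega$ be the vacuum vector in a separable Hilbert space. Let $U(x)$ be the strongly continuous group of space translations, with $U(x)\Omega=\Omega$, and write $a_x=U(x)aU(x)^*$. Let $L$ and $R$ be the von Neumann algebras of the half-lines $x<0$ and $x>0$. Their translates to $x<-r$ and $x>r$ are $L_r\subset L$ and $R_r\subset R$. A prime denotes the commutant. We assume:

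- **(A1)** $L$ and $R$ are type III factors, $R=L'$, and $\Omega$ is cyclic for both.
- **(A2)** For every $r>0$ there is a type I factor $\mathcal F$ with $R_r\subset\mathcal F\subset R$.
- **(A3)** The mutual information $I(r)=I(L:R_r)$ is finite for $r>0$ and tends to zero as $r\to\infty$.

Here $I(X:Y)=S(\omega\|\omega_X\otimes\omega_Y)$, where $S(\cdot\|\cdot)$ is Araki's relative entropy and $\omega_X$ is the restriction of the ground state $\omega$ to $X$.

Assumption (A3) says that the entropy of an interval saturates and is finite once the endpoint divergences are subtracted. This is implicit in [1, 3, 4]. Both (A2) and the finiteness of $I(r)$ follow from modular $p$-nuclearity with $p<1$ [20].

By the split property (A2), in any normal representation $R_r$ and an algebra commuting with $R$ generate their tensor product. By continuity the algebras $R_r$ generate $R$. With (A2), this implies that $R$ and each $R_r$ are generated by increasing sequences of matrix algebras. The same statements hold on the left.

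### 2.2 Topological defects

Take theory 1 on the left and theory 2 on the right; they may be equal. A *topological defect* is a separable Hilbert space $\mathcal K$ with commuting normal representations of $L$ (from theory 1) and $R$ (from theory 2), and a unit vector $\Omega_D$ whose state $\omega$ satisfies:

- **(D1)** $\omega$ restricts to the bulk vacuum on $L$ and on $R$.
- **(D2)** $\omega(a_{-x}\,b)=\omega(a\,b_x)$ for $a\in L$, $b\in R$ and $x>0$.

Thus the defect does not disturb the vacuum on either side, and correlations across it do not depend on its position. It may have internal degrees of freedom.

### 2.3 Defect algebra

On $\mathcal K$ define

$$\hat L=R'\supset L,\qquad \hat R=L'\supset R,\qquad \mathcal C=\hat L\cap\hat R .$$

The algebra $\hat L$ describes the left half-line together with the defect, and $\mathcal C$ consists of the operators localized on the defect. The defect is *simple* if $\mathcal C=\mathbb C$. Its *quantum dimension* is $d=[\hat L:L]^{1/2}$, where the bracket is the minimal index. It is *invertible* if $d=1$, that is, if $\hat L=L$.

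We recall the standard facts for $d<\infty$ [21]. There is a minimal conditional expectation $E:\hat L\to L$. Its Kosaki dual $E^{-1}$ gives a conditional expectation $E'=d^{-2}E^{-1}:\hat R\to R$. Both obey the Pimsner–Popa bound

$$E(x)\ge d^{-2}x\qquad(x\ge0).\tag{2.1}$$

The algebra $\mathcal C=\bigoplus_aM_{n_a}(\mathbb C)$ is finite dimensional. A minimal projection in block $a$ cuts out a simple constituent of dimension $d_a$, and $d=\sum_an_ad_a$. On $\mathcal C$, both $E$ and $E'$ equal the trace $\tau$ that gives this projection the weight $d_a/d$. Finally, $E(cx)=E(xc)$ for $c\in\mathcal C$, and likewise for $E'$.

We write $\varrho=\bigoplus_a\varrho_a$ for the density matrix of $\omega$ on $\mathcal C$, and $p_a=\mathrm{Tr}\,\varrho_a$.

### 2.4 Transmission amplitudes

Consider an integrable theory with one particle, no bound states and scattering function $S(\theta)$. We use Lechner's construction [22]. The $n$-particle space $\mathcal H_n\subset L^2(\mathbb R^n)$, with projection $P_n$, consists of the functions obeying

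$$\Psi(\dots,\theta_{j+1},\theta_j,\dots)=S(\theta_j-\theta_{j+1})\,\Psi(\dots,\theta_j,\theta_{j+1},\dots).\tag{2.2}$$

On $\Phi\in\mathcal H_{n-1}$ there are two creation operators, $\Phi\mapsto\sqrt nP_n(\psi\otimes\Phi)$ and $\Phi\mapsto\sqrt nP_n(\Phi\otimes\chi)$. Adding their adjoints gives fields $\phi(\psi)$ and $\phi'(\chi)$.

Let $H$ be the real space of functions $\psi$ in the Hardy space of the strip $0<\mathrm{Im}\,\theta<\pi$ with $\psi(\theta+i\pi)=\overline{\psi(\theta)}$. Its symplectic complement $H'$ consists of the complex conjugate functions. Then $L$ is generated by $e^{i\phi(\psi)}$ with $\psi\in H$, and $R$ by $e^{i\phi'(\chi)}$ with $\chi\in H'$. Assumption (A1) holds, and the modular group of $L$ consists of the boosts [22].

Let $T$ be bounded and analytic in the same strip, with $|T(\theta)|=1$ and $T(\theta+i\pi)=\overline{T(\theta)}$ for real $\theta$. Then $TH\subset H$. The unitary $V$ that multiplies by $\prod_jT(\theta_j)$ fixes $\Omega$, commutes with translations and satisfies

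$$L_T:=VLV^*\subset L .$$

Such unitaries were introduced by Longo and Witten [23]. Representing $a\in L$ by $VaV^*$ and leaving $R$ unchanged gives a topological defect with $\Omega_D=\Omega$. The inclusion of section 2.3 is then $L_T\subset L$.

Expanding $\langle\Omega,b_rVa\Omega\rangle$ in particles and shifting all rapidities by $i\pi/2$ produces the factors $\hat T(\theta_j)e^{-mr\cosh\theta_j}$, with $\hat T(\theta)=T(\theta+\frac{i\pi}2)$. This is the spectral expansion of [1]. Our examples are built from

$$T_\kappa(\theta)=\frac{e^\theta-ie^\kappa}{e^\theta+ie^\kappa},\qquad \hat T_\kappa(\theta)=\tanh\tfrac12(\theta-\kappa).\tag{2.3}$$

## 3 Entanglement entropy in the presence of a line defect

In this section we express $s_D$ through mutual information and prove (1.2).

### 3.1 Mutual information

Let the interval $A$ contain the defect, with endpoints at distances $r_L$ and $r_R$ from it, and put $r=r_L+r_R$. In the presence of a cutoff, purity of the ground state gives

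$$S_A=S_{\rm left}+S_{\rm right}-I(L_{r_L}:R_{r_R}),$$

where the first two terms are the entropies of the half-lines outside $A$. By (D1) these have their bulk values. By (D2) the last term depends only on $r$, and equals

$$I_D(r)=I(L:R_r)=I(L_r:R).$$

The half-line entropies therefore cancel against those of the bulk theories, whose mutual informations we call $I_1$ and $I_2$. What remains is

$$s_D(r)=\tfrac12\big[I_1(r)+I_2(r)\big]-I_D(r).\tag{3.1}$$

We take (3.1) as the continuum definition. In the twist field notation of [1], $I_D$ is the derivative of $\langle\mathcal T\,\mathbb D\,\tilde{\mathcal T}\rangle/\langle\mathcal T\rangle^2$ in the replica number at $n=1$. So $s_D$ is the quantity called $\delta s_{\rm D}$ there.

We use the following properties of relative entropy [24]. It is jointly convex, decreases under restriction, and is continuous along increasing sequences of subalgebras. It is at most $\log\lambda$ if the first state is bounded by $\lambda$ times the second. For a faithful normal conditional expectation $E$ onto $N$, and for product states,

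$$S(\omega\|\psi\circ E)=S_N(\omega\|\psi)+S(\omega\|\omega\circ E),\tag{3.2}$$

$$S(\omega\|\psi_X\otimes\psi_Y)=I(X:Y)+S_X(\omega\|\psi_X)+S_Y(\omega\|\psi_Y).\tag{3.3}$$

### 3.2 Monotonicity

The bulk mutual informations can be computed in the defect Hilbert space:

$$I_2(r)=I(\hat L:R_r),\qquad I_1(r)=I(L_r:\hat R).\tag{3.4}$$

To see this, let $e\in\hat L$ project onto the closure of $R\,\Omega_D$. By (D1), $e\mathcal K$ is the vacuum Hilbert space of theory 2. The algebra $e\hat Le$ is the commutant of $R$ on this space, so by (A1) it is the left algebra of theory 2. Both states that enter $I(\hat L:R_r)$ are supported under $e$, so we may replace $\hat L$ by $e\hat Le$. This gives the first equation, and the second is its mirror image.

It follows that $2s_D=\sigma_L+\sigma_R$, where

$$\sigma_L(r)=I(\hat L:R_r)-I(L:R_r),\qquad \sigma_R(r)=I(L_r:\hat R)-I(L_r:R).\tag{3.5}$$

All four terms are finite, and $\sigma_L,\sigma_R\ge0$ by monotonicity under restriction. Also $s_D\le\frac12(I_1+I_2)$, which tends to zero as $r\to\infty$.

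Now let $r<r'$ and choose a matrix algebra $B\subset R_{r'}$. Then $R_r=B\otimes C$ with $C=B'\cap R_r$. For $X=L$ or $X=\hat L$, apply (3.3) to $S(\omega\|\omega_X\otimes\omega_B\otimes\omega_C)$ in two ways:

$$I(X:R_r)+I(B:C)=I(X\otimes B:C)+I(X:B).$$

The term $I(B:C)$ does not depend on $X$, and it is finite because $B$ is finite dimensional. The term $I(X\otimes B:C)$ can only grow when $L$ is replaced by $\hat L$. Hence

$$\sigma_L(r)\ge I(\hat L:B)-I(L:B).$$

Letting $B$ increase to $R_{r'}$ gives $\sigma_L(r)\ge\sigma_L(r')$. The same argument applies to $\sigma_R$, and (1.2) follows.

## 4 UV limit

In this section we compute $s_D(0^+)$. We obtain (1.4) from an exact formula for $s_D(r)$, and then treat simple defects of infinite dimension.

### 4.1 Continuity and the certainty relation

For a faithful normal conditional expectation $E$, put $f_E(\omega)=S(\omega\|\omega\circ E)$. Suppose that $E(x)\ge\lambda^{-1}x$ for $x\ge0$. Then $0\le f_E\le\log\lambda$, and for normal states with $\epsilon=\frac12\|\omega-\psi\|$,

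$$|f_E(\omega)-f_E(\psi)|\le\epsilon\log\lambda+(1+\epsilon)\,h\Big(\frac\epsilon{1+\epsilon}\Big),\tag{4.1}$$

where $h$ is the binary entropy.

The proof is the Alicki–Fannes–Winter argument [25]. The function $f_E$ is convex. For a mixture $\nu=q_1\omega_1+q_2\omega_2$, Donald's identity [24] reads

$$\sum_iq_iS(\omega_i\|\nu\circ E)=f_E(\nu)+\sum_iq_iS(\omega_i\|\nu).$$

We have $S(\omega_i\|\nu\circ E)\ge f_E(\omega_i)$ by (3.2), and $S(\omega_i\|\nu)\le-\log q_i$. So $f_E(\nu)\ge\sum_iq_if_E(\omega_i)-h(q_1)$. Now write $\omega-\psi=\epsilon(\nu_+-\nu_-)$ with states $\nu_\pm$. Apply this lower bound and convexity, respectively, to the two sides of

$$\frac{\omega+\epsilon\nu_-}{1+\epsilon}=\frac{\psi+\epsilon\nu_+}{1+\epsilon}.$$

Together with the same step for $\omega$ and $\psi$ exchanged, this gives (4.1).

Next let $N\subset M$ be type III factors on a separable Hilbert space. Let $E:M\to N$ have finite index $\lambda$, and let $E':N'\to M'$ be the dual expectation. Then every vector state satisfies the certainty relation

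$$f_E(\omega)+f_{E'}(\omega)=\log\lambda .\tag{4.2}$$

For vectors that are cyclic and separating for $M$, this is Proposition 2.4 of [16]. Such vectors are dense [26], so (4.1) extends the relation to all vectors.

### 4.2 Finite quantum dimension

Let $d<\infty$ and let $E,E'$ be as in section 2.3. On $\hat L\otimes R_r$ put $E_r=E\otimes\mathrm{id}$. Evaluating $S(\omega\|(\omega\circ E)\otimes\omega_{R_r})$ once with (3.2) and once with (3.3) gives

$$I(L:R_r)+f_{E_r}(\omega)=I(\hat L:R_r)+f_E(\omega).$$

Thus $\sigma_L(r)=f_{E_r}(\omega)-f_E(\omega)$.

The commutant of $L\otimes R_r$ is $\mathcal A_r=\hat R\cap R_r'$, the algebra of an interval that contains the defect. Use (A2) to write $\mathcal K=\mathcal K_1\otimes\mathcal K_2$ with $\mathcal F=1\otimes B(\mathcal K_2)$. Then $\hat L$ acts on $\mathcal K_1$ and $R_r$ acts on $\mathcal K_2$. So $E_r$ has index $d^2$, and its dual is the restriction of $E'$ to $\mathcal A_r$. Applying (4.2) to $E_r$ and to $E$, and repeating the argument on the other side, we find

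$$\sigma_L(r)=f_{E'}(\omega)-f_{E'|\mathcal A_r}(\omega),\qquad \sigma_R(r)=f_E(\omega)-f_{E|\mathcal B_r}(\omega),$$

where $\mathcal B_r=\hat L\cap L_r'$.

We do not know $f_E(\omega)$ and $f_{E'}(\omega)$ separately, but their sum is $2\log d$ by (4.2). Adding the two equations therefore gives a formula valid at every scale:

$$s_D(r)=\log d-\tfrac12\big[f_{E'|\mathcal A_r}(\omega)+f_{E|\mathcal B_r}(\omega)\big].\tag{4.3}$$

In particular $s_D\le\log d$.

It remains to let $r\to0$. The algebras $\mathcal A_r$ decrease to $\mathcal C$, because the $R_r$ generate $R$. On $\mathcal C$ we have $\omega=\tau(w\,\cdot)$ with $w=\bigoplus_a(d/d_a)\varrho_a$. Define two states on $\hat R$ by

$$\varphi=\omega\circ E',\qquad\psi=\varphi(w\,\cdot).$$

Since $w$ lies in the centralizer of $\varphi$, the functional $\psi$ is indeed a state. It agrees with $\omega$ on $\mathcal C$, and $\psi\circ E'=\varphi$ because $E'(w)=1$. Hence, for every $r$,

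$$f_{E'|\mathcal A_r}(\psi)=\tau(w\log w)=\log d+\mathrm{Tr}\,\varrho\log\varrho-\sum_ap_a\log d_a .\tag{4.4}$$

The norm of $\omega-\psi$ on $\mathcal A_r$ tends to zero as $r\to0$. Otherwise there would be $x_r$ in the unit ball of $\mathcal A_r$ with $(\omega-\psi)(x_r)$ bounded away from zero. A weak limit point of the $x_r$ lies in $\mathcal C$, where $\omega-\psi$ vanishes, which is a contradiction.

By (2.1), the estimate (4.1) holds on every $\mathcal A_r$ with the same $\lambda=d^2$. So $f_{E'|\mathcal A_r}(\omega)$ tends to (4.4). The same reasoning gives the same limit for $f_{E|\mathcal B_r}(\omega)$. Substituting into (4.3) proves (1.4). For $\mathcal C=\mathbb C$ it also proves (1.3) when $d<\infty$.

### 4.3 Infinite quantum dimension

To complete (1.3), we show that a simple defect with $s_D(0^+)<\infty$ has finite $d$. By assumption $\sigma_L$ and $\sigma_R$ are bounded by a constant $K$.

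We use the recovery theorem [18, Theorem 1], averaged by concavity of the fidelity. For $N\subset M$ and a faithful normal state $\varphi$, there is a normal unital completely positive map $\mathcal R:M\to N$, built from the modular data of $\varphi$, such that

$$S_M(\omega\|\varphi)-S_N(\omega\|\varphi)\ge-2\log\mathrm{Fid}(\omega,\omega\circ\mathcal R)\tag{4.5}$$

whenever the entropies are finite.

Choose a faithful normal state $\varphi$ on $\hat L$ with $\omega\le2\varphi$. Apply (4.5) to $L\otimes R_r\subset\hat L\otimes R_r$ with reference state $\varphi\otimes\omega_{R_r}$. The modular data factorize, so the recovery map is $\mathcal R\otimes\mathrm{id}$ with $\mathcal R:\hat L\to L$ independent of $r$. By (3.3) the left side of (4.5) is at most $K+\log2$. Hence the fidelity between $\omega$ and $\omega\circ(\mathcal R\otimes\mathrm{id})$ exceeds some $c>0$ for all $r$.

Let $\tilde{\mathcal K}$ be the Stinespring space of $\mathcal R$. It is the completion of $\hat L\odot\mathcal K$ in the inner product

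$$\langle x\otimes\xi,\,y\otimes\xi'\rangle=\langle\xi,\mathcal R(x^*y)\xi'\rangle .$$

The algebra $\hat L$ acts on the first factor by a normal representation $\pi$. Since $\mathcal R$ takes values in $L$, the algebra $\hat R=L'$ acts on the second factor by a normal representation $\pi'$, which commutes with $\pi$. The vector $\eta=1\otimes\Omega_D$ represents $\omega\circ(\mathcal R\otimes\mathrm{id})$.

By Uhlmann's theorem [27] there are contractions $Z_r:\mathcal K\to\tilde{\mathcal K}$ that intertwine the actions of $\hat L$ and $R_r$ and satisfy $\langle\eta,Z_r\Omega_D\rangle\ge c$. A weak limit point $Z$ as $r\to0$ is therefore nonzero. It intertwines $\hat L$ and every $R_r$, hence also $R$. Then $Z^*Z\in R\cap R'=\mathbb C$, and we may rescale $Z$ to an isometry.

For $y\in\hat R$, the operator $E'(y)=Z^*\pi'(y)Z$ commutes with $\hat L$, so it lies in $R$. It equals $y$ when $y\in R$. Thus $E':\hat R\to R$ is a normal conditional expectation. Its support projection lies in $R'\cap\hat R=\mathcal C=\mathbb C$, so $E'$ is faithful.

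In the same way, the bound on $\sigma_R$ gives a faithful normal conditional expectation $E:\hat L\to L$. Now $E^{-1}$ and $E'$ are both normal faithful semifinite operator valued weights from $\hat R$ to $R$. Such a weight is unique up to a scalar when the relative commutant is trivial [28]. Hence $E^{-1}(1)<\infty$, that is, $d<\infty$. This completes the proof of (1.3).

## 5 Bosonic case: Sinh-Gordon theory

In this section we take

$$S(\theta)=\frac{\sinh\theta-i\sin\frac{\pi B}2}{\sinh\theta+i\sin\frac{\pi B}2},\qquad0<B<2,$$

together with the free boson $S=1$. The amplitude $T=T_\kappa$ of (2.3) is the defect of [1], with our $\kappa$ in place of $B\kappa$ there.

The results on $\mathcal C$ and $d$ below are unconditional. To turn them into statements about $s_D$ we assume (A2) and (A3). For the interacting model, the proofs in [20, 22] cover only distances above a minimal one.

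### 5.1 The defect is simple

We use the minimal form factor $F$ of [29]. It is analytic near the closed strip $0\le\mathrm{Im}\,\zeta\le2\pi$, and its only zeros there are simple ones at $0$ and $2\pi i$. It tends to $1$ as $\mathrm{Re}\,\zeta\to\pm\infty$, and it satisfies

$$F(\theta)=S(\theta)F(-\theta)=S(\theta)F(\theta+2\pi i).$$

For the free boson we take $F=1$.

Let $x=x^*\in L\cap L_T'$ with $\langle\Omega,x\Omega\rangle=0$. Since $\Omega$ is separating for $L$, it suffices to show that $x\Omega=0$. Suppose not, and let $\Psi\in\mathcal H_n$ be the lowest nonzero component of $x\Omega$. We show that the form factor equations leave no room for $\Psi$.

Write $\vec\theta=(\theta_1,\dots,\theta_{n-1})$. For $\Phi\in\mathcal H_{n-1}$, let $c$ be the one-particle component of $x\Phi$ and put

$$a(\theta)=\sqrt n\int\overline{\Phi(\vec\theta)}\,\Psi(\vec\theta,\theta)\,d\vec\theta,\qquad b(\theta)=\sqrt n\int\overline{\Phi(\vec\theta)}\,\Psi(\theta,\vec\theta)\,d\vec\theta .$$

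The operator $x$ commutes with $\phi'(\chi)$ for $\chi\in H'$ and with $\phi(T\psi)$ for $\psi\in H$. Take matrix elements of these commutators between $\Phi$ and $\Omega$. The annihilation terms acting on $\Phi$ drop out because $x\Omega$ has no $(n-2)$-particle component, and we get

$$\langle\chi,a\rangle=\langle c,\chi\rangle,\qquad\langle T\psi,b\rangle=\langle c,T\psi\rangle .$$

The Tomita operators of $H$ and $H'$ are $u\mapsto\overline{u(\cdot\pm i\pi)}$, and each is the adjoint of the other. So $a$ lies in the Hardy space of the upper strip, $b/T$ lies in that of the lower strip, and

$$a(\theta+i\pi)=\overline{c(\theta)}=b(\theta-i\pi).$$

Here we used $T(\theta-i\pi)=1/T(\theta)$.

Thus $a$ continues meromorphically to $0<\mathrm{Im}\,\zeta<2\pi$ with upper boundary value $b$. Its only possible singularity is a simple pole at $\zeta_0=\kappa+\frac{3\pi i}2$. With $g(\zeta)=(\zeta-\zeta_0)/(\zeta+i)$, the product $ga$ lies in the Hardy space of this doubled strip.

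By the Paley–Wiener theorem, this is a pointwise linear relation between the Fourier transforms of the two boundary values. It holds for every $\Phi$, so it also holds for $\Psi(\vec\theta,\cdot)$ and $\Psi(\cdot,\vec\theta)$ for almost every $\vec\theta$. For such $\vec\theta$, the function $f(\theta)=\Psi(\vec\theta,\theta)$ continues with $gf$ in the Hardy space, and (2.2) gives

$$f(\theta)=\prod_{j<n}S(\theta-\theta_j)\,f(\theta+2\pi i).$$

Now define

$$G(\zeta)=f(\zeta)\,(e^\zeta+ie^\kappa)\prod_{j<n}\frac{e^\zeta-e^{\theta_j}}{F(\zeta-\theta_j)} .$$

This function has no poles in the strip and has equal boundary values, so it is holomorphic in $u=e^\zeta\neq0$. Up to constants, $|G|\le|f|$ for small $u$ and $|G|\le|u|^n|f|$ for large $u$. Moreover $f$ is square integrable over both ends of the strip. The Laurent series of $G$ therefore contains only the powers $u,\dots,u^{n-1}$. Call their span $W$.

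With $u_j=e^{\theta_j}$, the locally square integrable function

$$Q=\Psi(\theta_1,\dots,\theta_n)\prod_j(u_j+ie^\kappa)\prod_{i<j}\frac{u_j-u_i}{F(\theta_j-\theta_i)}$$

is antisymmetric by (2.2). It lies in $W$ as a function of its last variable, and hence of each variable. So $Q\in\Lambda^nW$, which is zero because $\dim W=n-1$. Then $\Psi=0$, a contradiction. The defect is simple.

### 5.2 UV entropy

If $L_T=L$, then $V$ commutes with the modular group of $L$. This group consists of the boosts, so $T$ would be constant. Hence $L_T\ne L$, and Jones' theorem gives $d\ge\sqrt2$. By (1.3),

$$s_D(0^+)=\log d\ge\log\sqrt2\qquad\text{for all }B\text{ and }\kappa .\tag{5.1}$$

The contribution of the defect is also nonzero at every finite $r$. If $s_D(r)=0$, then (4.5) with $\varphi=\omega$ gives $\omega(\mathcal R(a)b)=\omega(ab)$ for all $a\in L$ and $b\in R_r$. Since $\Omega$ is cyclic for $R_r$ and separating for $L$, this forces $a=\mathcal R(a)\in L_T$ for all $a\in L$, which we have excluded.

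At weak coupling we can say more:

$$d=\infty\ \text{ for }S=1,\qquad d\to\infty\ \text{ as }B\to0 .\tag{5.2}$$

Since $TH$ is a proper closed subspace of $H$, we can choose $\chi\in TH'$ and $\psi\in H$ with $\mathrm{Im}\langle\psi,\chi\rangle\ne0$. The unitaries $e^{it\phi'(\chi)}$ lie in $VRV^*=L_T'$. So the states $\omega_t$ given by the vectors $e^{it\phi'(\chi)}\Omega$ all agree with $\omega$ on $L_T$.

For $S=1$, the distribution of $\phi(\psi)$ in $\omega_t$ is a Gaussian of fixed width whose mean is a nonzero multiple of $t$. Given any integer $k$, we can thus find $t_1,\dots,t_k$ and disjoint open intervals whose spectral projections $e_j\in L$ satisfy $\omega_{t_j}(e_j)>\frac12$.

These inequalities persist for small $B$. Indeed, the characteristic function of $\phi(\psi)$ in $\omega_t$ is a power series in vacuum moments. On vectors with at most $n$ particles, $\phi(\psi)$ is bounded by $2\sqrt{n+1}\,\|\psi\|$, and similarly for $\phi'(\chi)$, so the series converges uniformly in $B$. Each term tends to its free value, because $P_n$ tends strongly to the symmetrizer.

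If $d<\infty$, then (2.1) gives

$$1\ge\sum_j\omega(E(e_j))=\sum_j\omega_{t_j}(E(e_j))\ge\frac k{2d^2}.$$

Since $k$ is arbitrary, (5.2) follows. In particular, the defect entropy of the free boson diverges in the UV.

## 6 Fermionic case: Ising model

In this section we take $S=-1$ and evaluate (1.3) and (1.4) explicitly. Here (A2) is known at all distances [22], and the bulk entropy in (A3) is known in terms of Painlevé functions [30].

The fields are bounded and obey $\{\phi(\psi),\phi(\psi')\}=2\,\mathrm{Re}\langle\psi,\psi'\rangle$. The automorphism $\alpha:\phi\mapsto-\phi$ of $L$ is outer. Indeed, an implementing unitary in $L$ would preserve the vacuum state, so it would be fixed by the modular group. It would then be a scalar, since $\Omega$ is the only boost invariant vector.

### 6.1 One defect

The subspace $T_\kappa H$ consists of the $\psi\in H$ that vanish at $\kappa+\frac{i\pi}2$. The unit vector

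$$\xi_\kappa(\theta)=\frac1{\sqrt{2\pi}\,\cosh\frac12(\theta-\kappa-\frac{i\pi}2)}$$

lies in $H$. Integrating around the strip gives $\mathrm{Re}\langle\xi_\kappa,\psi\rangle=\sqrt{2\pi}\,\psi(\kappa+\frac{i\pi}2)$ for $\psi\in H$. So $\xi_\kappa$ spans the real orthogonal complement of $T_\kappa H$, and $L$ is generated by $L_T$ and one Majorana operator $\gamma=\phi(\xi_\kappa)$.

The automorphism $\alpha\circ\mathrm{Ad}\,\gamma$ is outer, fixes $L_T$ pointwise and sends $\gamma$ to $-\gamma$. Thus $L_T$ is the fixed point algebra of an outer action of $\mathbb Z_2$. The defect is therefore simple with $d^2=2$, and

$$s_D(0^+)=\log\sqrt2\qquad\text{for every }\kappa .\tag{6.1}$$

This is the value for the Kramers–Wannier line of the critical model.

### 6.2 Two defects

Let $T=T_{\kappa_1}T_{\kappa_2}$ with $\delta=\kappa_2-\kappa_1>0$. The index is multiplicative, so $d=2$. The complement of $TH$ is spanned by $\xi_{\kappa_1}$ and $\xi_{\kappa_2}$. The integral

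$$\int_{-\infty}^\infty\frac{d\theta}{\cosh\frac12(\theta+z)\cosh\frac12(\theta-z)}=\frac{4z}{\sinh z}$$

at $z=\frac12(\delta+i\pi)$ gives

$$\langle\xi_{\kappa_1},\xi_{\kappa_2}\rangle=\frac{1-i\delta/\pi}{\cosh(\delta/2)} .$$

Orthonormalizing in the real part of the inner product yields two Majorana operators $\gamma_1,\gamma_2$ with

$$\omega(i\gamma_1\gamma_2)=\frac{\delta}{\pi\sinh(\delta/2)} .$$

The operator $i\gamma_1\gamma_2$ lies in $\mathcal C$. Since $d=2$, all $d_a$ equal $1$ and $\mathcal C$ is either $\mathbb C^2$ or $M_2(\mathbb C)$. In the second case $L=L_T\otimes\mathcal C$. Then $\alpha\circ\mathrm{Ad}\,\gamma_1$, which fixes $L_T$ pointwise, would be inner, contrary to the outerness of $\alpha$. So $\mathcal C$ is spanned by $1$ and $i\gamma_1\gamma_2$, and (1.4) gives

$$s_D(0^+)=h\Big(\frac12+\frac{\delta}{2\pi\sinh(\delta/2)}\Big).\tag{6.2}$$

This is strictly smaller than $\log d=\log2$, and approaches it only as $\delta\to\infty$. The thermodynamic $\log g$ of topological defects is additive under fusion [11], whereas (6.2) shows that their entanglement entropy is not.

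## 7 Conclusions

We have shown that the entropy added by a topological defect decreases monotonically with the length of the interval, although the bulk is massive. It starts from the value (1.3) or (1.4) and ends at zero. Jiang's formula (1.1), which we have not rederived, describes the tail of this function. His UV conclusion holds for the coefficient of $\log r$ whenever $d<\infty$, but it fails for the finite part in every simple non-invertible example.

Our proofs use unitarity throughout, so they do not cover the scaling Lee-Yang model. We have also not determined the UV limit for composite defects of infinite dimension.

For the Sinh-Gordon defect, (5.2) suggests that $d=\infty$ at every coupling, but we have proved only the lower bounds above. It would be interesting to settle this and to find the rate at which $s_D(r)$ then diverges.
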